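\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dg}{dg}

\begin{document}
\title[Matrix Entries of Rough Functions]{On Fluctuations of Matrix Entries of Rough Functions of Wigner Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the limit theorem for the entries of $f(X_N)$, where $X_N$ is a real symmetric Wigner matrix, requires no smoothness of $f$. For i.i.d.\ entries with a finite fourth moment it holds for every Riemann integrable $f$, the diagonal entries being centered by the normalized trace. If the diagonal law has finite Fisher information, it holds for every square integrable $f$. Both results follow from an optimal estimate on the whole eigenbasis $(u_k)$: with probability tending to one, the second singular value of the doubly stochastic matrix $(u_k(i)^2)$ is at most $CN^{-1/2}$. This estimate needs only Lindeberg type conditions, and it gives quantum ergodicity at the optimal rate for all diagonal observables simultaneously.
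\end{abstract}
\maketitle

\section{\bf Introduction and Formulation of Main Results}

Consider a real symmetric Wigner matrix $X_N=N^{-1/2}W_N$. By this we mean that the entries $W_{ij}$, $1\le i\le j\le N$, are independent and centered, that
\begin{equation}\label{mom}
\E W_{ij}^2=1\ \ (i\ne j),\qquad m_4:=\sup_{i\ne j,\,N}\E W_{ij}^4<\infty,\qquad \sigma_1^2:=\sup_{i,N}\E W_{ii}^2<\infty,
\end{equation}
and that for every $\varepsilon>0$
\begin{equation}\label{lind}
\frac1{N^2}\sum_{i<j}\E\big(W_{ij}^4 1_{\{|W_{ij}|\ge\varepsilon\sqrt N\}}\big)+\frac1N\sum_i\E\big(W_{ii}^2 1_{\{|W_{ii}|\ge\varepsilon\sqrt N\}}\big)\to0 .
\end{equation}
We speak of the \emph{i.i.d.\ case} when the off-diagonal entries have one common law and the diagonal entries another, neither depending on $N$. Then \eqref{lind} follows from \eqref{mom}, and we put $\kappa_4=m_4-3$.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues and $u_1,\dots,u_N$ an orthonormal basis of eigenvectors. The symbol $\tr$ stands for the normalized trace. The empirical law $\mu_{X_N}$ of the eigenvalues converges to $\mu_{sc}(dx)=\frac1{2\pi}\sqrt{(4-x^2)_+}\,dx$. The polynomials $p_n(2\cos\vartheta)=\sin((n+1)\vartheta)/\sin\vartheta$ form an orthonormal basis of $L^2(\mu_{sc})$, and we write
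\[
\hat f_n=\int fp_n\,d\mu_{sc},\qquad \|f\|_{sc}^2=\int |f|^2\,d\mu_{sc}.
\]

We study the entries $f(X_N)_{ij}=\sum_kf(\lambda_k)u_k(i)u_k(j)$. Their fluctuations were found by Lytova and Pastur \cite{LP} for the Gaussian ensembles. Pizzo, Renfrew and Soshnikov \cite{PRS} treated the i.i.d.\ case for $f\in C^4$; see also \cite{LP2}. O'Rourke, Renfrew and Soshnikov \cite{ORS} admitted non-identically distributed entries and test functions in the Sobolev spaces $\mathcal H_s$, $s>3$. We will use the following form of these results.

\begin{theorem}[Theorem 1.3 in \cite{PRS}, Theorem 1.3 in \cite{ORS}]\label{thm:old}
In the i.i.d.\ case, let $f\in C_c^\infty(\R)$ and fix $\ell\ge1$. The variables $\sqrt N\,(f(X_N)_{ij}-\delta_{ij}\hat f_0)$, $1\le i\le j\le\ell$, converge jointly in distribution to
\[
\Upsilon(f)_{ij}=\hat f_1W_{ij}+\xi_{ij}.
\]
Here all the $W_{ij}$ and $\xi_{ij}$, $i\le j$, are independent, and $\xi_{ij}$ is centered Gaussian with
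\[
\V\xi_{ij}=(1+\delta_{ij})\sum_{n\ge2}\hat f_n^2+\delta_{ij}\kappa_4\hat f_2^2 .
\]
\end{theorem}

The limit makes sense for every $f\in L^2(\mu_{sc})$, and no derivative of $f$ appears in it. This raises the question whether any smoothness is needed. It is the analogue for matrix entries of Johansson's conjecture \cite{J1} on linear eigenvalue statistics, for which we refer to Landon and Sosoe \cite{LS}. To our knowledge, the weakest regularity assumption so far is that of Erd\H os and Schr\"oder \cite{ES}, who allow $f$ of bounded variation when the entries have moments of all orders. Cipolloni, Erd\H os and Schr\"oder \cite{CES2} treated $\Tr f(X_N)A$ for deterministic $A$ and $f\in\mathcal H_2$.

We prove that no smoothness is needed, under the moment assumptions of \cite{PRS}. Put
\[
\Upsilon_N(f)_{ij}=\sqrt N\,\big(f(X_N)_{ij}-\delta_{ij}\tr f(X_N)\big).
\]

\begin{theorem}\label{thm:clt}
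In the i.i.d.\ case, let $f:\R\to\R$ be a Borel function and $\varepsilon_0>0$. Assume one of the following.

(i) $f$ is Riemann integrable (for instance, continuous) on $[-2-\varepsilon_0,2+\varepsilon_0]$.

(ii) $f$ is square integrable on $[-2-\varepsilon_0,2+\varepsilon_0]$, and $W_{11}$ has an absolutely continuous density $\varrho$ with $\int(\varrho')^2/\varrho<\infty$.

Then, for every fixed $\ell$, $(\Upsilon_N(f)_{ij})_{i\le j\le\ell}$ converges in distribution to $(\Upsilon(f)_{ij})_{i\le j\le\ell}$.
\end{theorem}

The off-diagonal law may be discrete in both cases. Whenever $\sqrt N(\tr f(X_N)-\hat f_0)\to0$ in probability, one can return to the centering of Theorem \ref{thm:old}. This holds for $f\in C_c^\infty$, by Theorem 1.3(iv) of \cite{ORS} and the variance bound of \cite{Sh}. By eigenvalue rigidity it also holds in the setting of \cite{ES}. In general, however, neither the random centering nor the identical distribution of the entries can be dropped.

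\begin{proposition}\label{prop:sharp}
Let the off-diagonal entries be uniform on $\{-1,1\}$.

(i) For a suitable bounded diagonal law, in the i.i.d.\ case, there is a bounded continuous $f$ such that $\sqrt N(f(X_N)_{11}-c_N)$ is not tight for any constants $c_N$.

(ii) If $W_{11}$ is uniform on $\{-\pi,\pi\}$ and the other diagonal entries vanish, there is a bounded continuous $f$ such that $\Upsilon_N(f)_{11}$ is not tight.
\end{proposition}

Part (ii) also shows where the difficulty lies. When the entries are discrete, the exact value of an eigenvalue can carry information about the eigenvectors, and a fixed continuous function can read that information. We therefore prove an estimate that holds for all test functions at once, including those chosen after seeing the matrix. Let $P_N$ be the doubly stochastic matrix $(u_k(i)^2)_{i,k}$, and let $J_N$ be the matrix with all entries $1/N$.

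\begin{theorem}\label{thm:main}
Assume \eqref{mom} and \eqref{lind}. There is a constant $C=C(m_4,\sigma_1)$ such that, with probability tending to one, for every choice of the eigenbasis,
\begin{equation}\label{main}
\|P_N-J_N\|\le C/\sqrt N .
\end{equation}
On this event, for every function $f:\R\to\mathbb C$ and every real diagonal matrix $D$,
\begin{align}
\sum_{i=1}^N\big|f(X_N)_{ii}-\tr f(X_N)\big|^2&\le C^2\tr|f|^2(X_N),\label{allf}\\
\sum_{k=1}^N\big(\langle u_k,Du_k\rangle-\tr D\big)^2&\le C^2\tr D^2.\label{allD}
\end{align}
\end{theorem}

\begin{remark}
The order $N^{-1/2}$ is optimal, since a bound $o(N^{-1/2})$ would make the limit in Theorem \ref{thm:old} vanish for $i=j$. Quantum unique ergodicity and the fluctuations of eigenvectors are well understood for observables fixed in advance \cite{BY,CES1,BL}. Those results do not allow a union bound over an $N$-dimensional space of observables, as \eqref{allD} would require.
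\end{remark}

\begin{remark}
For the quantum walk $e^{isX_N}$, \eqref{allf} says that at all times $s\in\R$ simultaneously the return amplitudes are within $CN^{-1/2}$ of their average, in root mean square. For a simple spectrum, \eqref{main} says that Godsil's average mixing matrix $P_NP_N^T$ \cite{Go} is within $C^2/N$ of $J_N$ in operator norm. We treat only the real symmetric case.
\end{remark}

The proof of Theorem \ref{thm:main} has two parts. First we add a small Gaussian component and cut the spectrum into $N^\delta$ windows, with $\delta$ small. Given the eigenvalues and the spectral subspaces of the windows, the eigenvectors follow a product of Harish-Chandra--Itzykson--Zuber measures. These have positive curvature, which reduces the problem to the norm of a Gaussian matrix, and that norm is bounded without logarithmic loss in \cite{BBH}. Second, we dominate the left side of \eqref{allD} by a smooth quadratic form whose derivatives in the matrix entries are bounded by the form itself. The four moment method of Tao and Vu \cite{TV}, in the version of \cite{EYY} (see also \cite{KY}), then applies to the \emph{norm} of this form. The use of Gaussian divisible ensembles goes back to Johansson \cite{J2}.

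Section \ref{sec:prelim} collects general tools. Sections \ref{sec:top} and \ref{sec:vec} contain the first part of the argument, and Section \ref{sec:proofs} completes the proofs of both theorems. Proposition \ref{prop:sharp} is proved in the Appendix.

We fix once and for all
\begin{equation}\label{par}
\begin{gathered}
\gamma=10^{-2},\qquad\delta=10^{-4},\qquad\epsilon=10^{-7},\qquad n_0=25/\delta,\\
r=N^{1/20},\qquad L=\lfloor N^\delta\rfloor,\qquad t=L^{-1/12},\qquad\eta=N^{-1-2\epsilon}.
\end{gathered}
\end{equation}
Constants $C,c$ may depend on $m_4$ and $\sigma_1$, and $N$ is always large. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(N^{-q})$ for every $q$. We write $\xi\prec\zeta$, or $\xi=O_\prec(\zeta)$, if $|\xi|\le N^\varepsilon\zeta$ w.o.p.\ for every $\varepsilon>0$. The Euclidean and maximum norms of a vector $d$ are $|d|$ and $|d|_\infty$. We write $D=\diag(d)$ and $\one=(1,\dots,1)$, and $\dg A$ is the vector of diagonal entries of $A$. Finally, $m(z)=\int(z-x)^{-1}\mu_{sc}(dx)$, so that
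\begin{equation}\label{msc}
m^2-zm+1=0,\qquad|m|\le1,\qquad\int\frac{p_n(x)}{z-x}\,\mu_{sc}(dx)=m(z)^{n+1}.
\end{equation}

\section{\bf Preliminary Results}\label{sec:prelim}

We begin by separating the large entries. Let $B_{ij}=(X_N)_{ij}1_{\{|(X_N)_{ij}|>N^{-\gamma}\}}$, and let $\Sigma$ be the set of indices of the non-zero rows of $B$.

\begin{lemma}\label{lem:trunc}
There is a sequence $\varepsilon_N\to0$ such that, with probability tending to one, each row of $B$ has at most one non-zero entry and
\begin{equation}\label{B}
|\Sigma|\le r,\qquad\|B\|\le\varepsilon_N,\qquad\sum_iB_{ii}^2+\Tr B^4\le C .
\end{equation}
Given $B$, the entries of $W_N$ remain independent. Where $B_{ij}=0$, the conditional mean $\bar w_{ij}$ and variance $s_{ij}^2$ of $W_{ij}$ satisfy, for $i\neq j$,
\begin{equation}\label{cond}
|\bar w_{ij}|\le CN^{-\frac32+3\gamma},\quad|s_{ij}^2-1|\le CN^{-1+2\gamma},\quad|\bar w_{ii}|\le CN^{-\frac12+\gamma},\quad s_{ii}\le C,
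\end{equation}
and the conditional off-diagonal fourth moments are at most $C$.
\end{lemma}

\begin{proof}
We have $\P(B_{ij}\ne0)\le m_4N^{-2+4\gamma}$ for $i\ne j$, and $\P(B_{ii}\ne0)\le\sigma_1^2N^{-1+2\gamma}$. Hence $\E|\Sigma|\le CN^{4\gamma}$, and some row has two non-zero entries with probability at most $CN^{-1+8\gamma}$. By \eqref{lind}, if $\varepsilon_N\to0$ slowly enough, all entries of $X_N$ are at most $\varepsilon_N$ in modulus with probability tending to one. After truncation at this level, $\sum_i(X_N)_{ii}^2+\sum_{i<j}(X_N)_{ij}^4$ has bounded mean and variance $o(1)$. This gives \eqref{B}. The remaining bounds follow from \eqref{mom} and Markov's inequality.
\end{proof}

For a symmetric matrix $A$ write $R(z)=(z-A)^{-1}$. Let $A^{(i)}$ be the minor without the $i$th row and column, and $R^{(i)}$ its resolvent. Define the event
\[
\Omega(A)=\Big\{\|A\|\le4,\ \ |R_{jk}(z)|\le2,\ \ |R^{(i)}_{jk}(z)|\le2\ \text{ for all }i,j,k\text{ and }\Im z\ge N^{-1+\epsilon}\Big\}.
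\]
Let $\mu_i(\Delta)=1_\Delta(A)_{ii}$ be the spectral measure at $e_i$. On $\Omega(A)$,
\begin{equation}\label{deloc}
\mu_i(\Delta)\le CN^{-1+\epsilon}\quad\text{for every interval with }|\Delta|\le N^{-1+\epsilon},
\end{equation}
and the same holds for the minors. In particular, all coordinates of all unit eigenvectors of $A$ and of the $A^{(i)}$ are at most $N^{-1/3}$. The next lemma is a weak local law. We include its standard proof because the mean of $A$ may tend to zero arbitrarily slowly.

\begin{lemma}\label{lem:weak}
Let $A$ have independent entries on and above the diagonal. Suppose that $\E|A_{ij}-\E A_{ij}|^p\le C_pN^{-1-\gamma(p-2)}$ for all $p\ge2$, and that
\[
\max_i\sum_j\big(|\E A_{ij}|+|\V A_{ij}-1/N|\big)\to0.
\]
Then $\Omega(A)$ holds w.o.p., uniformly in these hypotheses. In particular, $\P(\Omega(X_N))\to1$.
\end{lemma}

\begin{proof}
The entries of $A-\E A$ are $\prec N^{-\gamma}$, so $\|A-\E A\|\le3$ w.o.p.; see e.g.\ Theorem 1.4 of \cite{BBH}. Thus $\|A\|\le4$, and it suffices to consider $|\Re z|\le5$, $N^{-1+\epsilon}\le\Im z\le2$. There $|m|\ge1/7$. Let $h$ be the $i$th column of $A$ without its $i$th entry. We use the identities
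\[
\frac1{R_{ii}}=z-A_{ii}-h^TR^{(i)}h,\qquad R_{ij}=R_{ii}(R^{(i)}h)_j,\qquad R^{(i)}_{jk}=R_{jk}-\frac{R_{ji}R_{ik}}{R_{ii}}.
\]
Put $e(z)=\max_{j,k}|R_{jk}-m\delta_{jk}|$ and $s=\tr R$. If $e(z)\le1/20$, all entries of $R$ and $R^{(i)}$ are at most $2$, and $\sum_k|R_{jk}^{(i)}|^2=|\Im R^{(i)}_{jj}|/\Im z\le2N^{1-\epsilon}$.

The vector $y=h-\E h$ is independent of $R^{(i)}$. When $R^{(i)}$ obeys these bounds, Rosenthal's inequality and decoupling give (cf.\ Lemma 3.8 of \cite{EKYY})
\[
\max_j|(R^{(i)}y)_j|+\Big|y^TR^{(i)}y-\sum_jR^{(i)}_{jj}\,\E y_j^2\Big|\prec N^{-\epsilon/2}.
\]
The vector $\E h$ has $\ell^1$ norm $o(1)$, and $N^{-1}\Tr R^{(i)}=s+o(1)$ by interlacing. Using a fine grid in $z$, we conclude that w.o.p., at every $z$ with $e(z)\le1/20$, we have $R_{ij}=o(1)$ for $i\ne j$ and $R_{ii}(z-s)=1+o(1)$. Consequently, at such $z$,
\[
(s-m)(s-1/m)=o(1),\qquad e(z)\le|s-m|+o(1).
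\]
At $\Im z=2$ these relations need no assumption on $e(z)$, and they give $s=m+o(1)$, because $|s|\le1/2$ and $|1/m|\ge2$.

Now decrease $\Im z$. The distance $|m-1/m|=|z^2-4|^{1/2}$ between the roots decreases. While it exceeds $1/50$, continuity keeps $s=m+o(1)$. Afterwards $|s-m|\le1/50+o(1)$. So $e(z)$ never reaches $1/20$. The last assertion follows by conditioning on $B$.
\end{proof}

The following bounds on the number $\mathcal N(\Delta)$ of eigenvalues in an interval use the approach of \cite{ESY}; see also \cite{Ng}.

\begin{lemma}\label{lem:count}
Let $A$ have independent entries on and above the diagonal. Suppose that the off-diagonal entries of $\sqrt NA$ have variances in $[1/2,2]$ and bounded centered third absolute moments.

(i) If $|\Delta|\le1/N$, then $\E[\mathcal N(\Delta)1_{\Omega(A)}]\le C$.

(ii) With probability at least $\P(\Omega(A))-o(1)$, no interval of length $N^{-1-\epsilon}$ contains more than $k_0=3/\epsilon$ eigenvalues.
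\end{lemma}

\begin{proof}
If $\mathcal N(\Delta)>k$, then each $A^{(i)}$ has $k$ eigenvalues in $\Delta$. Let the columns of $V$ be corresponding orthonormal eigenvectors, chosen as a function of $A^{(i)}$. With $h$ as above, put $\xi=\sqrt N\,V^Th$.

Let $x$ be the midpoint of $\Delta$ and let $u$ be the normalization of $1_\Delta(A)e_i$. Then $u(i)^2=\mu_i(\Delta)$ and $|(A-x)u|\le|\Delta|/2$. Deleting the $i$th coordinate of $(A-x)u$ and applying $V^T$, we get $|u(i)||V^Th|\le|\Delta|$. That is,
\begin{equation}\label{weight}
N\mu_i(\Delta)\,|\xi|^2\le(N|\Delta|)^2 .
\end{equation}
Condition on a minor for which the entries of $V$ are at most $N^{-1/3}$. For $|\vartheta|\le N^{1/4}$ the coordinates of $V\vartheta$ are $o(1)$, so $|\E e^{i\langle\vartheta,\xi\rangle}|\le e^{-|\vartheta|^2/8}$. Esseen's concentration inequality gives
\begin{equation}\label{ball}
\P(|\xi|\le s)\le C_ks^k\int_{|\vartheta|\le1/s}|\E e^{i\langle\vartheta,\xi\rangle}|\,d\vartheta\le C_ks^k,\qquad s\ge N^{-1/4}.
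\end{equation}

For (i), take $k=3$. On $\Omega(A)\cap\{\mathcal N(\Delta)>3\}$ we have $N\mu_i(\Delta)\le\min(|\xi|^{-2},CN^\epsilon)$, whose expectation is bounded by \eqref{ball}. Now use $\mathcal N(\Delta)=\sum_i\mu_i(\Delta)$.

For (ii), it suffices to consider $CN^{1+\epsilon}$ fixed intervals of length $2N^{-1-\epsilon}$. If one of them contains more than $k_0$ eigenvalues, then $N\mu_i(\Delta)\ge1$ for some $i$, and $|\xi|\le2N^{-\epsilon}$ by \eqref{weight}. The total probability on $\Omega(A)$ is at most $CN^{2+\epsilon-k_0\epsilon}\to0$.
\end{proof}

Next we need the Maurey--Pisier inequality \cite{Pi} under positive curvature. The semigroup argument is in the spirit of \cite{IHV}.

\begin{lemma}\label{lem:pisier}
Let $\nu=e^{-\mathcal V}d\mathrm{vol}$ be a smooth probability measure on a compact connected Riemannian manifold, with $\mathrm{Ric}+\mathrm{Hess}\,\mathcal V\ge\rho>0$. Let $x$ have law $\nu$, and let $g$ be a standard Gaussian tangent vector at $x$. For every smooth map $\Psi$ into a finite-dimensional normed space and every $q\ge1$,
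\[
\big(\E\|\Psi(x)-\E\Psi\|^q\big)^{1/q}\le C\rho^{-1/2}\big(\E\|d\Psi_x(g)\|^q\big)^{1/q},
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $T_s$ be the semigroup generated by $\Delta-\nabla\mathcal V\cdot\nabla$, let $k_s(x,y)$ be its symmetric kernel with respect to $\nu$, and put $Z_s=\nabla_y\log k_s(x,y)$. Integration by parts gives
\[
\Psi(x)-\E\Psi=-\int_0^\infty\partial_sT_s\Psi(x)\,ds=\int_0^\infty\!\!\int d\Psi_y(Z_s)\,k_s(x,y)\,\nu(dy)\,ds .
\]
So the left side of the asserted inequality is at most $\int_0^\infty(\E\|d\Psi_y(Z_s)\|^q)^{1/q}ds$, where $(x,y)$ has law $k_s(x,y)\nu(dx)\nu(dy)$.

Put $\sigma_s^2=\rho/(e^{2\rho s}-1)$. The reverse local logarithmic Sobolev inequality (Theorem 5.5.2 of \cite{BGL}) states that
\[
|\nabla T_sh(y)|^2\le2\sigma_s^2\,T_s(h\log h)(y)\qquad\text{if }h>0\text{ and }T_sh(y)=1.
\]
Note that $\nabla T_sh(y)=\E[h(x)Z_s\mid y]$. The variational formula for entropy therefore gives
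\[
\log\E\big[e^{\langle v,Z_s\rangle}\mid y\big]\le\sup_{u\ge0}\big(|v|\sigma_s\sqrt{2u}-u\big)=\sigma_s^2|v|^2/2 .
\]
By Talagrand's comparison theorem with the generic chaining tail bound (Section 8.6 of \cite{Ve}), such a subgaussian vector satisfies $(\E\|Z_s\|^q)^{1/q}\le C\sigma_s(\E\|g\|^q)^{1/q}$ for every seminorm. We apply this, given $y$, to the seminorm $\|d\Psi_y(\cdot)\|$. Finally, $\int_0^\infty\sigma_s\,ds=\pi/(2\sqrt\rho)$.
\end{proof}

We give $SO(b)$ the bi-invariant metric in which the matrices $e_ke_l^T-e_le_k^T$, $k<l$, are orthonormal. Part (ii) below is obtained by iterating Schwinger--Dyson equations, as in \cite{CGM}.

\begin{lemma}\label{lem:hciz}
Let $A,\Lambda,D,F$ be real symmetric $b\times b$ matrices of norm at most one. Let $0\le\theta\le1/100$, and let $O\in SO(b)$ have density proportional to $\exp(\theta b\Tr AO\Lambda O^T)$. Fix $n\ge1$ and let $b$ be large.

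(i) The law of $O$ satisfies the hypothesis of Lemma \ref{lem:pisier} with $\rho=b/3$.

(ii) If $\Tr F\Lambda^j=0$ for $0\le j<n$, then $|\E\tr DOFO^T|\le C_n\theta^n$.
\end{lemma}

\begin{proof}
(i) The Ricci curvature is $(b-2)/2$. Along a unit speed geodesic $Oe^{s\Xi}$ we have $\|\Xi\|_{\HS}^2=2$. The second derivative of the exponent is $\theta b\Tr([O^TAO,\Xi][\Xi,\Lambda])$, which is at most $8\theta b$ in modulus.

(ii) Call $A,D$ \emph{fixed} letters, and $\tilde\Lambda=O\Lambda O^T$, $\tilde F=OFO^T$ \emph{moving} letters. A monomial of order $q$ is a product of normalized traces of non-empty words which together contain $D$ and $\tilde F$ once each, and $A$ and $\tilde\Lambda$ exactly $q$ times each. Let $M_q\le1$ be the maximum of $|\E\Phi|$ over such monomials $\Phi$.

Let $q<n$. If no word of $\Phi$ contains letters of both kinds, then $\Phi$ has a factor $\tr F\Lambda^j=0$. Otherwise write $\Phi=(\tr w)\Phi'$, where $w=v_1v_1'\cdots v_sv_s'$, the $v_j$ are non-empty words in moving letters, and the $v_j'$ are non-empty words in fixed letters.

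Let $\partial_{kl}$ be the derivative along $O\mapsto e^{uK}O$, where $K=e_ke_l^T-e_le_k^T$. It sends $v_j$ to $[K,v_j]$. Invariance of the Haar measure gives
\[
\frac1{b^2}\sum_{k,l}\E\Big[\partial_{kl}(w_{kl}\Phi')+\theta b\,w_{kl}\Phi'\Tr K[\tilde\Lambda,A]\Big]=0 .
\]
We evaluate the sums using
\[
\sum_{k,l}(w'Kw'')_{kl}=\Tr w'\Tr w''-\Tr w'^Tw'',\qquad\sum_{k,l}w_{kl}\Tr Kw'=\Tr w(w'-w'^T).
\]
The product of traces with $K$ in front of $v_1$ yields $\E\Phi$. Every other position of $K$ in $w$ splits $w$ into two non-empty words, and yields a monomial of order $q$ with one more trace. The transposed terms and the derivatives of $\Phi'$ yield monomials of order $q$ with coefficients $O(1/b)$. The last term yields monomials of order $q+1$ with coefficients $O(\theta)$.

A monomial has at most $2q+2$ traces, so downward induction on the number of traces gives $M_q\le C_q(M_q/b+\theta M_{q+1})$. For large $b$ this means $M_q\le2C_q\theta M_{q+1}$. Hence $M_0\le C_n\theta^n$.
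\end{proof}

\section{\bf Spectral Projections of a Gaussian Divisible Ensemble}\label{sec:top}

In this section and the next, $B$ is a fixed matrix with the properties in Lemma \ref{lem:trunc}. All estimates are uniform in $B$.

We first match the conditional moments. Let $g,g'$ be independent standard Gaussians. For $i<j$ with $B_{ij}=0$ there is a function $h_{ij}$, bounded by $C$ and with Lipschitz constant at most $C/t$, such that $h_{ij}(g)$ has mean $0$ and variance $1$, and
\[
\bar w_{ij}+(s_{ij}^2-t)^{1/2}h_{ij}(g)+\sqrt t\,g'
\]
has the first three conditional moments of $W_{ij}$, and the fourth up to $O(t)$.

Indeed, let $u_0$ and $u_0^2+v$ be the third and fourth moments of the standardized entry, so that $1\le v\le C$. For $u$ near $u_0$ let $p,q>0$ solve $p-q=u$, $pq=v$. Consider the law with mass $1/(p(p+q))$ at $p$, mass $1/(q(p+q))$ at $-q$, and the rest at $0$. Its moments are $0,1,u,u^2+v$. Write it as a monotone step function of $g$, average this function over shifts in $[0,t]$, and standardize. The moments change by $O(t)$ and depend continuously on $u$. So some $u=u_0+O(t)$ matches the third moment exactly.

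Where $B_{ij}\ne0$, put $\bar w_{ij}=0$, $s_{ij}=1$ and $h_{ij}(x)=x$. Let $g_{ij}$ be independent standard Gaussians, and let $G$ be an independent GOE matrix with $\E G_{ij}^2=(1+\delta_{ij})/N$. Define symmetric matrices $H=H_0+\sqrt t\,G$ and $Y=Y_0+\sqrt t\,G$ by setting, for $i<j$,
\begin{align*}
\sqrt N(H_0-B)_{ij}&=\bar w_{ij}+(s_{ij}^2-t)^{1/2}h_{ij}(g_{ij}),&\sqrt N(H_0-B)_{ii}&=\bar w_{ii}+s_{ii}g_{ii},\\
\sqrt N(Y_0)_{ij}&=(1-t)^{1/2}h_{ij}(g_{ij}),&\sqrt N(Y_0)_{ii}&=s_{ii}g_{ii}.
\end{align*}
The matrix $H$ will be compared with $X_N$. It satisfies the hypotheses of Lemmas \ref{lem:weak} and \ref{lem:count}, and by \eqref{cond},
\begin{equation}\label{HY}
\|H-Y-B\|_{\HS}\le N^{-0.47}.
\end{equation}
By Gaussian concentration, every $\Phi$ that is $1$-Lipschitz for $\|\cdot\|_{\HS}$ satisfies
\begin{equation}\label{conc}
\P(\Phi(Y)>\E\Phi(Y)+s)\le\exp(-cNt^2s^2).
\end{equation}
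We will combine this with the inequality $\|\phi(A)-\phi(A')\|_{\HS}\le\|\phi'\|_\infty\|A-A'\|_{\HS}$.

The matrix $Y$ is a Wigner matrix with uniformly subgaussian entries. In this section $R$ denotes its resolvent. The local semicircle law and rigidity \cite{BK} give, for $|\Re z|\le5$ and $N^{-1/4}\le|\Im z|\le1$,
\begin{equation}\label{ll}
\max_{i,j}|R_{ij}-m\delta_{ij}|\prec(N|\Im z|)^{-1/2},\qquad|\tr R-m|\prec(N|\Im z|)^{-1}.
\end{equation}
They also give $\|Y\|\le2+N^{-1/2}$ w.o.p., and $\sup_\Delta|\mu_Y(\Delta)-\mu_{sc}(\Delta)|\prec1/N$, where $\Delta$ runs over intervals.

\begin{lemma}\label{lem:smooth}
We have $\|Y+B\|\le2+1/L$ w.o.p. For $\phi\in C_c^\infty(-5,5)$, with $[\phi]=\|\phi\|_{C^{10}}$,
\begin{align}
\E|\phi(Y)_{ii}-\hat\phi_0|^2&\le C\|\phi\|_{sc}^2/N+[\phi]^2N^{-3/2},\label{s1}\\
\max_{i,j}\Big|\Big(\phi(Y+B)-\sum_{n\ge0}\hat\phi_nB^n\Big)_{ij}\Big|&\prec[\phi]\,rN^{-1/2},\label{s2}\\
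\Big|\dg\Big(\phi(Y+B)-\phi(Y)-\sum_{n\ge1}\hat\phi_nB^n\Big)\Big|&\prec[\phi]\,r^{3/2}N^{-1/2}.\label{s3}
\end{align}
\end{lemma}

\begin{proof}
The Helffer--Sj\"ostrand formula reads $\phi(x)=\int(z-x)^{-1}\omega(dz)$. Here $\omega$ is a complex measure on $\{|\Re z|\le5,\ |\Im z|\le1\}$ with density at most $C[\phi]|\Im z|^9$. By \eqref{msc}, $\int m^{n+1}d\omega=\hat\phi_n$. The strip $|\Im z|<N^{-1/4}$ contributes $O_\prec([\phi]N^{-2})$ in norm to all the expressions below, and we ignore it.

Let $y$ be the $i$th column of $Y$ without its $i$th entry. The Schur complement formula and \eqref{ll} give
\[
R_{ii}=m+m^2\big(Y_{ii}+y^TR^{(i)}y-N^{-1}\Tr R^{(i)}\big)+O_\prec\big((N|\Im z|)^{-1}\big).
\]
Put $\phi^\sharp(x)=\int m(z)^2(z-x)^{-1}\omega(dz)$. Integrating against $\omega$,
\[
\phi(Y)_{ii}-\hat\phi_0=\hat\phi_1Y_{ii}+y^T\phi^\sharp(Y^{(i)})y-N^{-1}\Tr\phi^\sharp(Y^{(i)})+O_\prec([\phi]/N).
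\]
The $n$th coefficient of $\phi^\sharp$ is $\hat\phi_{n+2}$, and $\|\phi^\sharp\|_{C^1}\le C[\phi]$. So the conditional variance of the quadratic form is at most
\[
CN^{-2}\Tr|\phi^\sharp|^2(Y^{(i)})\le C\|\phi\|_{sc}^2/N+O_\prec([\phi]^2N^{-2}).
\]
This proves \eqref{s1}.

Write $R=m+\mathcal E$. Then $\|\mathcal E_{\Sigma\Sigma}\|\prec r(N|\Im z|)^{-1/2}\le N^{-0.3}$, and
\[
(z-Y-B)^{-1}=R+RTR,\qquad T=B(1-R_{\Sigma\Sigma}B)^{-1},
\]
where $T$ is supported on $\Sigma\times\Sigma$. Moreover, $\|T-B(1-mB)^{-1}\|\prec r(N|\Im z|)^{-1/2}$. Hence all entries of $RTR-\sum_{n\ge1}m^{n+1}B^n$ are $\prec r(N|\Im z|)^{-1/2}$. Those with $i,j\notin\Sigma$ equal $(\mathcal ET\mathcal E)_{ij}\prec r(N|\Im z|)^{-1}$. Integration gives \eqref{s2} and \eqref{s3}.

Finally, for real $x$ with $2+1/L\le|x|\le5$ we have $\|R(x)-R(x+iN^{-1/4})\|\le CL^2N^{-1/4}$ w.o.p. Thus $\|R(x)_{\Sigma\Sigma}\|\le2$ for all such $x$. So $1-R(x)_{\Sigma\Sigma}B$ is invertible, and $x$ is not an eigenvalue of $Y+B$.
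\end{proof}

Partition $\R$ into consecutive intervals $\Delta_1,\dots,\Delta_L$ of $\mu_{sc}$-measure $1/L$. Let $x_a$ and $w_a$ be the midpoint and the length of $\Delta_a\cap[-2,2]$, so that $\pi/L\le w_a\le CL^{-2/3}$. Until the end of Section \ref{sec:vec}, $\lambda_k$ and $u_k$ refer to $H$. Put
\[
\tau_a(x)=\frac{x-x_a}{w_a},\qquad I_a=\{k:\lambda_k\in\Delta_a\},\qquad b_a=|I_a|,\qquad\Pi_a=1_{\Delta_a}(H).
\]
Fix a smooth $\chi$ with values in $[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. For $\alpha\in\R^{n_0L}$ define
\[
\phi_\alpha(x)=\sum_{a=1}^L\sum_{j=0}^{n_0-1}\alpha_{aj}\,\chi(\tau_a(x))\,\tau_a(x)^j .
\]

\begin{proposition}\label{prop:top}
The following statements hold w.o.p.\ for all $a,a'$.

(i) $|\mu_H(\Delta)-\mu_{sc}(\Delta)|\le N^{-1/3}$ for all intervals $\Delta$, and $|\tau_a(\lambda_k)|\le C$ for $k\in I_a$. In particular, $b_a=(1+o(1))N/L$.

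(ii) $(\Pi_a)_{ii}\le C/L$ for all $i$, and $\|\Pi_aD\Pi_{a'}\|_{\HS}\le C|d|/L$ for all $d\perp\one$.

(iii) $\|\Pi_a(H_0-(1-t)x_a)\Pi_a\|\le CL^{-1/2}$.

(iv) $|\dg\phi_\alpha(H)-\one\int\phi_\alpha\,d\mu_{sc}|\le C|\alpha|/\sqrt L$ for all $\alpha$.
\end{proposition}

\begin{proof}
(i) This follows from the rigidity of $Y$, the bound $\operatorname{rank}B\le r$, \eqref{HY} and Lemma \ref{lem:smooth}.

(ii) Choose $\varphi_a\in C_c^\infty(-5,5)$ with values in $[0,1]$, equal to $1$ on $\Delta_a\cap[-4,4]$, with $\int\varphi_a\,d\mu_{sc}\le3/L$ and $\|\varphi_a^{(j)}\|_\infty\le C_jL^j$. Since $|p_n|\le n+1$ on $[-2,2]$, the series in \eqref{s2} for $\phi=\varphi_a^2$ has norm at most $C/L$. It has at most two non-zero entries in each row. By \eqref{s2} and \eqref{HY}, w.o.p.
\begin{equation}\label{rows}
\begin{gathered}
\text{all entries of }\varphi_a^2(H)\text{ are at most }C/L\text{ in modulus,}\\
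\text{and in each row all but two are at most }N^{-2/5}.
\end{gathered}
\end{equation}
As $\Pi_a\le\varphi_a^2(H)$, this gives $(\Pi_a)_{ii}\le C/L$. It also gives $\|(\Pi_a)_{\Sigma\Sigma}\|\le C/L$, and hence
\begin{equation}\label{PBP}
\|\Pi_aB\Pi_a\|\le C/L.
\end{equation}

For a symmetric matrix $A$ let $\Phi_A(d)=\|\varphi_a(A)D\varphi_{a'}(A)\|_{\HS}$, so that
\begin{equation}\label{schur}
\Phi_A(d)^2=\sum_{i,j}d_id_j\,\varphi_a^2(A)_{ij}\,\varphi_{a'}^2(A)_{ij}.
\end{equation}
As a function of $d$, $\Phi_A(d)$ is a seminorm bounded by $|d|$. As a function of $A$, it is Lipschitz with constant $CL|d|_\infty$. It suffices to show that $\Phi_H(d)\le C/L$ for all unit vectors $d\perp\one$.

Write $d=d'+d''$, where $d'$ retains the coordinates larger than $N^{-1/3}$ in modulus. There are at most $N^{2/3}$ of them. So \eqref{rows}, \eqref{schur} and the Schur test give $\Phi_H(d')^2\le CL^{-2}+N^{2/3-4/5}\le CL^{-2}$. The vector $d''$ belongs to
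\[
\mathcal D=\{v:\ |v|\le1,\ |v|_\infty\le N^{-1/3},\ |\langle v,\one\rangle|\le N^{1/3}\}.
\]
On $\mathcal D$ we have $|\Phi_H-\Phi_Y|\le CLN^{-1/3}\sqrt r=o(1/L)$, so it remains to bound $\Phi_Y$ there.

Fix $v\in\mathcal D$. The derivatives of $\Phi_A(v)^2$ of orders one to three in a single entry of $A$ are at most $CL^{10}|v|_\infty^2$. Indeed, by Fourier inversion and Duhamel's formula, such derivatives of $\varphi_a^2(A)$ have trace norm at most $CL^5$. Lindeberg's replacement argument gives
\[
|\E\Phi_Y(v)^2-\E\Phi_G(v)^2|\le CL^{10}N^{1/2-2/3}.
\]
For $A=G$, the expected coefficients in \eqref{schur} take one value on the diagonal and one off it. The first is at most $CL^{-2}$, by \eqref{s1} for the GOE. The second is at most $1/(N-1)$ in modulus, by the Cauchy--Schwarz inequality along a row. Therefore $\E\Phi_Y(v)^2\le CL^{-2}$.

By \eqref{conc}, $\Phi_Y(v)\le C/L+N^{-1/4}$ outside an event of probability at most $\exp(-N^{1.1})$. A union bound over a $1/N$-net of $\mathcal D$ with at most $(3N)^N$ points proves (ii).

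(iii) Let $Z$ be $G-\sqrt t\,Y$ with the diagonal deleted. Its entries are \emph{uncorrelated} with those of $Y$. By \eqref{HY}, w.o.p.
\[
\|H_0-(1-t)H+\sqrt t\,Z-tB\|\le N^{-2/5}.
\]
In view of (i) and \eqref{PBP}, it is enough to prove $\|\Pi_aZ\Pi_a\|\le CL^{-1/2}$. Put
\[
A=\tau_a(Y+B),\qquad M(s)=1+A^2-s\sqrt L\,Z,\qquad\mathcal L(s)=\begin{pmatrix}1-s\sqrt L\,Z&A\\A&-1\end{pmatrix}.
\]
Unit vectors $v$ in the range of $\Pi_a$ satisfy $|Av|\le C$. So it suffices to show that $M(s)$ is positive definite for $|s|\le c$. We use the linearization trick of \cite{HT}: $M(s)$ is a Schur complement of $\mathcal L(s)$.

Let $(Y',Z')$ be Gaussian with the covariance of $(Y,Z)$, and define $A',M',\mathcal L'$ accordingly. Then $Y'$ and $Z'$ are independent. Put $\Theta=(1+A'^2)^{-1/2}$. The semicircle density $\rho_{sc}$ is $\frac12$-H\"older and concave on its support, so by rigidity, w.o.p.
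\[
\tr\Theta^2\le\int\frac{d\mu_{sc}}{1+\tau_a^2}+N^{-1/2}\le C\big(w_a\rho_{sc}(x_a)+w_a^{3/2}\big)+N^{-1/2}\le C/L .
\]
The Sudakov--Fernique inequality gives $\E[\|\Theta Z'\Theta\|\mid Y']\le C(\tr\Theta^2)^{1/2}$. By Gaussian concentration, $\|\Theta Z'\Theta\|\le CL^{-1/2}$ w.o.p. Thus, for $|s|\le c$, we have $M'(s)\ge1/2$. Since $\|A'\|\le CL$, it follows that $\|\mathcal L'(s)^{-1}\|\le CL^2$.

Now we apply Theorem 2.6 of \cite{BH}. It concerns a self-adjoint $2N\times2N$ matrix $\mathcal L$ such that $\mathcal L-\E\mathcal L$ is a sum of independent centered matrices of norm at most $R_*$. With probability at least $1-2Ne^{-u}$, the spectrum of $\mathcal L$ is within Hausdorff distance
\[
C\big(\sigma_*u^{1/2}+R_*^{1/3}\sigma^{2/3}u^{2/3}+R_*u\big)
\]
of the spectrum of the Gaussian matrix with the same mean and covariance. Here $\sigma^2=\|\E(\mathcal L-\E\mathcal L)^2\|$, and $\sigma_*^2$ is the largest variance of $\langle v,\mathcal Lv'\rangle$ over unit vectors.

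For $\mathcal L(s)$ we have $\sigma\le CL$ and $\sigma_*\le CLN^{-1/2}$. We may take $R_*=N^{-2/5}$, because truncating the subgaussian summands changes probabilities, means and covariances by less than any power of $N$. With $u=\log^2N$, the distance is at most $N^{-1/10}=o(L^{-2})$. Using a grid of mesh $1/N$, we find that w.o.p.\ $\mathcal L(s)$, and hence $M(s)$, is invertible for all $|s|\le c$. Since $M(0)$ is positive definite, so is $M(s)$.

(iv) Fix $\alpha$ with $|\alpha|^2=L$, and write $\phi=\phi_\alpha$. Then $\|\phi\|_{sc}\le C$ and $[\phi]\le CL^{11}$. By \eqref{s1}, $\E|\dg\phi(Y)-\hat\phi_0\one|^2\le C$. By \eqref{conc}, $|\dg\phi(Y)-\hat\phi_0\one|\le C$ outside an event of probability $\exp(-\sqrt N)$. A $\frac12$-net with at most $5^{n_0L}$ points extends this to all $\alpha$.

The estimate \eqref{s3} was obtained from resolvent bounds, so it holds for all $\phi$ simultaneously. It remains to use \eqref{HY}, \eqref{s3} and
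\[
\Big|\dg\sum_{n\ge1}\hat\phi_nB^n\Big|^2\le\|\phi\|_{sc}^2\Big(\sum_iB_{ii}^2+\sum_{n\ge2}\Tr B^{2n}\Big)\le C.\qedhere
\]
\end{proof}

\section{\bf Eigenvectors of the Gaussian Divisible Ensemble}\label{sec:vec}

Proposition \ref{prop:top} concerns windows with about $N^{1-\delta}$ eigenvalues. We now pass from this scale to individual eigenvectors in one step.

\begin{proposition}\label{prop:vec}
Let $\kappa=\kappa_N:\mathbb Z\to[0,1]$ be a deterministic even function with $\sum_j\kappa(j)\le C$. With probability tending to one, the eigenvectors of $H$ satisfy
\[
\sum_{k,l}\kappa(k-l)\langle u_k,Du_l\rangle^2\le\frac CN|d|^2\qquad\text{for all }d\perp\one .
\]
\end{proposition}

\begin{proof}
Let $U=(u_1,\dots,u_N)$, with independent uniform signs of the columns, and write $\kappa_{kl}=\kappa(k-l)$. We have to bound the norm of the operator
\[
\Psi(U):\one^\perp\to\R^{N^2},\qquad d\mapsto\big(\sqrt{\kappa_{kl}}\,(U^TDU)_{kl}\big)_{k,l}.
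\]

\emph{Step 1: the conditional law.} Given $H_0$, the density of $H$ is proportional to $\exp(-\frac N{4t}\Tr(H-H_0)^2)$. So, given $H_0$ and $\Lambda=\diag(\lambda_k)$, the density of $U$ on $O(N)$ is proportional to $\exp(\frac N{2t}\Tr H_0U\Lambda U^T)$.

Let $\F$ be generated by $H_0$, $\Lambda$ and the coset $U\prod_aSO(b_a)$. Choose an $\F$-measurable representative $(V_1,\dots,V_L)$ of the coset, where $V_a$ is $N\times b_a$. Then $U=(V_1O_1,\dots,V_LO_L)$ and $\Pi_a=V_aV_a^T$. Given $\F$, the matrices $O_a\in SO(b_a)$ are independent, with densities proportional to
\[
\exp\Big(\frac{Nw_a}{2t}\Tr\big[V_a^T(H_0-(1-t)x_a)V_a\;O_a\diag(\tau_a(\lambda_k))_{k\in I_a}O_a^T\big]\Big).
\]
The multiples of the identity subtracted here affect only the normalization.

The event $\Omega_1$ on which (i)--(iii) of Proposition \ref{prop:top} hold belongs to $\F$. On $\Omega_1$ these densities have the form in Lemma \ref{lem:hciz}, with
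\[
\theta\le\frac{CNw_a}{t\,b_a\sqrt L}\le\frac C{tL^{1/6}}=CL^{-1/12}.
\]
In particular $\theta^{n_0}\le N^{-2}$, and the product measure has curvature at least $N/(4L)$.

\emph{Step 2: the conditional mean.} Work on $\Omega_1$. For $k\ne l$ we have $\E[\langle u_k,Du_l\rangle\mid\F]=0$. To see this, change the signs of $u_k$ and of another column of the same block, different from $u_l$. So $\|\E[\Psi\mid\F]\|$ is at most the supremum of
\begin{equation}\label{pair}
\Tr\big(D\,\E[U\diag(f)U^T\mid\F]\big)
\end{equation}
over unit vectors $d\perp\one$ and $f\in\R^N$.

Given $f$, choose $\alpha$ so that $f'_k=f_k-\phi_\alpha(\lambda_k)$ satisfies
\[
\sum_{k\in I_a}f'_k\,\tau_a(\lambda_k)^j=0\qquad(1\le a\le L,\ 0\le j<n_0).
\]
For each $a$ this is a linear system with matrix $\big(b_a^{-1}\sum_{k\in I_a}\chi(\tau_a(\lambda_k))\tau_a(\lambda_k)^{j+j'}\big)_{j,j'}$. By Proposition \ref{prop:top}(i), the empirical law of the $\tau_a(\lambda_k)$ is uniformly close to a law on $[-\frac12,\frac12]$ with a concave density. Such a density is at least $\frac14$ on $[-\frac14,\frac14]$, so the matrix is bounded below by $c$. The right sides of the system are at most $C(b_a^{-1}\sum_{k\in I_a}f_k^2)^{1/2}$. Hence $|\alpha|^2\le CL/N$ and $|f'|_\infty\le C$.

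By Lemma \ref{lem:hciz}(ii), applied in each block, $f'$ contributes at most $CN\theta^{n_0}\le C/N$ to \eqref{pair}. The remaining part is
\[
\big\langle d,\E[\dg\phi_\alpha(H)\mid\F]\big\rangle\le CN^{-1/2}\,\E[\zeta\mid\F],
\]
where $\zeta$ is the best constant in Proposition \ref{prop:top}(iv). We have $\zeta\le C$ w.o.p., and $\zeta\le N$ always. Therefore
\begin{equation}\label{mean}
\|\E[\Psi\mid\F]\|\le C/\sqrt N\quad\text{with probability tending to one.}
\end{equation}

\emph{Step 3: the fluctuation.} A standard Gaussian tangent vector at $U$ is $U\Xi$, where $\Xi=(\Gamma-\Gamma^T)/\sqrt2$ and $\Gamma$ is block diagonal with independent standard Gaussian entries in its blocks. The corresponding derivative of $U^TDU$ is $U^TDU\Xi$ plus its transpose. Since $\Gamma^T$ has the law of $\Gamma$, Lemma \ref{lem:pisier} gives, on $\Omega_1$,
\begin{equation}\label{pis}
\E\big[\|\Psi-\E[\Psi\mid\F]\|^q\mid\F\big]\le\big(C\sqrt{L/N}\big)^q\,\E\big[\|\mathcal X\|^q\mid\F\big].
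\end{equation}
Here $\mathcal X$ is the operator $d\mapsto(\sqrt{\kappa_{kl}}\langle u_k,Dg_l\rangle)_{k,l}$ on $\one^\perp$, and $g_l=U\Gamma e_l$. Given $U$ and $\F$, the $g_l$ are independent centered Gaussian vectors, with covariance $\Pi_a$ when $l\in I_a$.

We use Corollary 2.2 and Lemma 2.5 of \cite{BBH}. For a centered Gaussian matrix $\mathcal X$ of dimensions at most $N^2$, they give
\begin{equation}\label{bbh}
\P\big(\|\mathcal X\|>2\sigma+C\sqrt{v\sigma}(\log N)^{3/4}+Cvs\big)\le e^{-s^2},\qquad s\ge0,
\end{equation}
where $\sigma^2=\max(\|\E\mathcal X^T\mathcal X\|,\|\E\mathcal X\mathcal X^T\|)$, and $v^2$ is the norm of the covariance matrix of the entries. We estimate these parameters on $\Omega_1$, with expectations over $\Gamma$ only.

Since the $b_a$ are nearly equal, a translate of $I_{a'}$ meets at most three blocks. Hence $\bar\kappa_{aa'}=\max_{k\in I_{a'}}\sum_{l\in I_a}\kappa_{kl}$ satisfies $\sum_a\bar\kappa_{aa'}\le3\sum_j\kappa(j)\le C$. By Proposition \ref{prop:top}(ii), for a unit vector $d\perp\one$,
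\[
\E|\mathcal Xd|^2=\sum_a\sum_{l\in I_a}\sum_k\kappa_{kl}|\Pi_aDu_k|^2\le\sum_{a,a'}\bar\kappa_{aa'}\|\Pi_aD\Pi_{a'}\|_{\HS}^2\le\frac CL .
\]
For a unit vector $y=(y_{kl})$, orthonormality of the $u_k$ gives
\[
\E|\mathcal X^Ty|^2\le\sum_a\sum_{l\in I_a}\sum_i(\Pi_a)_{ii}\Big(\sum_k\sqrt{\kappa_{kl}}\,y_{kl}u_k(i)\Big)^2\le\frac CL .
\]
Thus $\sigma\le CL^{-1/2}$. For an array with $\sum y_{kli}^2=1$, the Cauchy--Schwarz inequality gives
\[
\E\Big(\sum_{k,l,i}y_{kli}\sqrt{\kappa_{kl}}\,u_k(i)g_l(i)\Big)^2\le\sum_{l,i}\Big(\sum_ky_{kli}\sqrt{\kappa_{kl}}\,u_k(i)\Big)^2\le C\max_k|u_k|_\infty^2 .
\]
So $v\le CN^{-1/3}$ on $\Omega(H)$. This event holds w.o.p., and outside it we use $\|\mathcal X\|\le\|\Gamma\|$.

By \eqref{pis} and \eqref{bbh}, for every fixed $q$ and large $N$,
\[
\E\big[1_{\Omega_1}\|\Psi-\E[\Psi\mid\F]\|^q\big]\le(C/\sqrt N)^q,
\]
with $C$ independent of $q$. Hence this norm exceeds $2C/\sqrt N$ with probability at most $2^{-q}+o(1)$. Since $q$ is arbitrary, the proposition follows from \eqref{mean}.
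\end{proof}

\section{\bf Proofs of Theorems \ref{thm:clt} and \ref{thm:main}}\label{sec:proofs}

With $\eta$ as in \eqref{par}, define
\[
K(x)=\eta\int_\eta^\infty\frac{4\,dy}{x^2+4y^2}=\frac{2\eta}{|x|}\arctan\frac{|x|}{2\eta}.
\]
Then $K(0)=1$ and $c\eta/(|x|+\eta)\le K(x)\le\min(1,\pi\eta/|x|)$. For a symmetric matrix $A$ with eigenvalues $\lambda_k$, eigenvectors $u_k$ and resolvent $R$, put
\begin{align}
Q_A(d)&=\sum_{k,l}K(\lambda_k-\lambda_l)\langle u_k,Du_l\rangle^2\nonumber\\
&=\frac\eta\pi\int_\eta^\infty\frac{dy}y\int_\R\Tr\big(R(x+iy)\,D\,R(x-iy)\,D\big)\,dx .\label{Q}
\end{align}
The second equality follows by computing the $x$-integral by residues. It shows that $Q_A$ is smooth in $A$ and does not depend on the choice of eigenbasis. Let $S_A$ be the positive definite operator on $\one^\perp$ with $\langle d,S_Ad\rangle=Q_A(d)$.

The slow decay of $K$ is what makes the following estimate possible.

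\begin{lemma}\label{lem:der}
Suppose that $\|A\|\le5$, and that $|R_{jj}(z)|\le3$ for all $j$ and $\Im z=N^{-1+\epsilon}$. Let $\partial$ be the derivative in the direction $E=e_ie_j^T+e_je_i^T$ or $E=e_ie_i^T$. Then, for all $d$,
\[
|\partial^nQ_A(d)|\le CN^{3n\epsilon}(\log N)^2\,Q_A(d),\qquad1\le n\le5 .
\]
\end{lemma}

\begin{proof}
The hypothesis implies \eqref{deloc}. So, for $y=\Im z\ge\eta$, the matrix $|R|=|z-A|^{-1}$ satisfies
\[
|R|_{jj}=\int\frac{\mu_j(d\lambda)}{|z-\lambda|}\le\frac{CN^{-1+\epsilon}}\eta+C\log N\le CN^{3\epsilon}.
\]
Hence $\||R|^{1/2}E|R|^{1/2}\|\le CN^{3\epsilon}$. The $n$th derivative of the integrand in \eqref{Q} is
\[
n!\sum_{s=0}^n\Tr\big(R(ER)^sD\,R^*(ER^*)^{n-s}D\big).
\]
Write each resolvent as $|R|^{1/2}\mathcal U|R|^{1/2}$ with $\mathcal U$ unitary. The derivative is then bounded by
\[
CN^{3n\epsilon}\,\big\||R|^{1/2}D|R|^{1/2}\big\|_{\HS}^2=CN^{3n\epsilon}\sum_{k,l}\frac{\langle u_k,Du_l\rangle^2}{|z-\lambda_k||z-\lambda_l|}.
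\]
Finally, with $g=|\lambda_k-\lambda_l|\le10$,
\[
\eta\int_\eta^\infty\frac{dy}y\int_\R\frac{dx}{|z-\lambda_k||z-\lambda_l|}\le C\eta\int_\eta^\infty\frac{\log(2+g/y)}{y(g+y)}\,dy\le C(\log N)^2K(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition on a matrix $B$ with the properties in Lemma \ref{lem:trunc}, and construct $H$ as in Section \ref{sec:top}, independently of $X_N$. By Lemma \ref{lem:count}(ii), with probability tending to one, the eigenvalues of $H$ satisfy $|\lambda_k-\lambda_l|\ge\lfloor|k-l|/k_0\rfloor N^{-1-\epsilon}$. Then $K(\lambda_k-\lambda_l)\le\kappa(k-l)$, where
\[
\kappa(j)=1\ \ (|j|<k_0),\qquad\kappa(j)=\frac{2\pi k_0N^{-\epsilon}}{|j|}\ \ (k_0\le|j|<N),\qquad\kappa(j)=0\ \ (|j|\ge N).
\]
Since $\sum_j\kappa(j)\le C$, Proposition \ref{prop:vec} provides a constant $C_0$ such that
\begin{equation}\label{SH}
\P(N\|S_H\|\le C_0)\to1 .
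\end{equation}

Let $p=\lceil\log N\rceil$, so that the Schatten norm satisfies $\|S_A\|\le\|S_A\|_p\le e\|S_A\|$. Take a smooth $\psi:\R\to[0,1]$ that vanishes on $(-\infty,1+\log C_0]$ and equals $1$ on $[2+\log C_0,\infty)$. Put
\[
\Phi(A)=\psi\Big(\frac1p\log\Tr(NS_A)^p\Big).
\]
By \eqref{SH}, $\E\Phi(H)\to0$.

Under the hypotheses of Lemma \ref{lem:der} we can write $\partial^nS_A=S_A^{1/2}T_nS_A^{1/2}$ with $\|T_n\|\le CN^{3n\epsilon}(\log N)^2$. H\"older's inequality gives $\|\partial^nS_A\|_p\le\|T_n\|\|S_A\|_p$, and then
\[
|\partial^n\Tr S_A^p|\le\big(CpN^{3\epsilon}(\log N)^2\big)^n\Tr S_A^p.
\]
Consequently,
\begin{equation}\label{dPhi}
|\partial^n\Phi(A)|\le N^{20\epsilon},\qquad1\le n\le5 .
\end{equation}

Replace the entries of $X_N$ by those of $H$, one at a time. At the step $(i,j)$ the two matrices are $\tilde A+\xi E$ and $\tilde A+\xi'E$, where $\tilde A_{ij}=B_{ij}$, and $\xi,\xi'$ are independent of $\tilde A$. By \eqref{B} and \eqref{cond}, Lemma \ref{lem:weak} applies to $\tilde A$, uniformly over the steps. On $\Omega(\tilde A)$, the resolvent identity shows that $\tilde A+sE$ satisfies the hypotheses of Lemma \ref{lem:der} for all $|s|\le N^{-\gamma}$. Also $|\xi|,|\xi'|\le N^{-\gamma}$ w.o.p. We expand $\Phi$ around $\tilde A$, using \eqref{dPhi}, in three cases.

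If $i\ne j$ and $B_{ij}=0$, the first three moments of $\xi$ and $\xi'$ agree. The fourth moments differ by at most $CtN^{-2}$, and the fifth absolute moments are at most $CN^{-2-\gamma}$.

If $i=j$ and $B_{ii}=0$, the means agree. The second moments differ by $2t/N$, and the third absolute moments are at most $CN^{-1-\gamma}$.

At the remaining positions, of which there are at most $r$, we have $\xi=0$ and $\E|\xi'|\le CN^{-1/2}$.

Summing over all positions and recalling \eqref{par}, we obtain
\[
|\E[\Phi(X_N)\mid B]-\E\Phi(H)|\le CN^{20\epsilon}\big(t+N^{-\gamma}+rN^{-1/2}\big)+o(1)\to0 .
\]
Thus $N\|S_{X_N}\|\le e^2C_0$ with probability tending to one. Now $(P_N-J_N)^T\one=0$, and for $d\perp\one$ and any eigenbasis,
\[
|(P_N-J_N)^Td|^2=\sum_k\langle u_k,Du_k\rangle^2\le Q_{X_N}(d).
\]
This proves \eqref{main}. Applying $P_N-J_N$ to $(f(\lambda_k))_k$ gives \eqref{allf}, and applying its transpose to $d$ gives \eqref{allD}.
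\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
We first show that for every $\varepsilon>0$ there is $\phi\in C_c^\infty(\R)$ such that $h=f-\phi$ satisfies
\begin{equation}\label{approx}
\|h\|_{sc}\le\varepsilon,\qquad\limsup_{N\to\infty}\P\big(\tr h^2(X_N)>\varepsilon\big)\le\varepsilon .
\end{equation}
Since $\|X_N\|\to2$ in probability (Proposition 2.1 of \cite{ORS}), we may assume that $f$ vanishes outside $[-2-\varepsilon_0,2+\varepsilon_0]$. We can then make $\int h^2dx$ as small as we wish. In case (i), $h^2$ is bounded and almost everywhere continuous. So $\tr h^2(X_N)\to\|h\|_{sc}^2$ in probability, and \eqref{approx} follows.

In case (ii), adding $s$ times the identity to $X_N$ shifts each $W_{ii}$ by $s\sqrt N$. The squared Hellinger distance for one such shift is at most $CNs^2$, where $C$ now depends on the Fisher information. So the laws of $X_N$ and $X_N+s$ are within $CN|s|$ in total variation. Let $s$ be uniform on $[0,u/N]$ and independent of $X_N$, where $0<u\le1$. By Lemma \ref{lem:count}(i),
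\[
\E\big[\tr h^2(X_N+s)1_{\Omega(X_N)}\big]=\frac1u\int h(x)^2\,\E\big[\mathcal N([x-\tfrac uN,x])1_{\Omega(X_N)}\big]\,dx\le\frac Cu\int h^2dx .
\]
The upper limit in \eqref{approx} is therefore at most $Cu+C(u\varepsilon)^{-1}\int h^2dx$. Choosing first $u$ and then $\phi$ proves \eqref{approx}.

Let $\Omega_2$ be the event on which $\tr h^2(X_N)\le\varepsilon$ and \eqref{allf} holds for $h$. Both $\Omega_2$ and the law of $X_N$ are invariant under simultaneous permutations of rows and columns. Hence, for $i\ne j$,
\begin{align*}
\E\big[\Upsilon_N(h)_{ii}^21_{\Omega_2}\big]&=\E\Big[1_{\Omega_2}\sum_k\big(h(X_N)_{kk}-\tr h(X_N)\big)^2\Big]\le C\varepsilon,\\
\E\big[\Upsilon_N(h)_{ij}^21_{\Omega_2}\big]&\le\frac1{N-1}\,\E\big[1_{\Omega_2}\Tr h^2(X_N)\big]\le2\varepsilon .
\end{align*}
Also $\liminf\P(\Omega_2)\ge1-\varepsilon$, by Theorem \ref{thm:main}.

We have $\Upsilon_N(f)=\Upsilon_N(\phi)+\Upsilon_N(h)$. By Theorem \ref{thm:old} and the comment following Theorem \ref{thm:clt}, the entries of $\Upsilon_N(\phi)$ with $i\le j\le\ell$ converge to those of $\Upsilon(\phi)$. The law of $\Upsilon(\phi)$ tends to that of $\Upsilon(f)$ as $\|f-\phi\|_{sc}\to0$. Letting $\varepsilon\to0$ completes the proof.
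\end{proof}

\appendix
\section{\bf Proof of Proposition \ref{prop:sharp}}

We use the Banach--Steinhaus theorem for linear maps from $C_b(\R)$ to the space of random variables with convergence in probability (Theorem 2.6 of \cite{Ru}). If the $T_N$ are continuous linear maps and $(T_Nf)_N$ is tight for each $f$, then $(T_Nf_N)_N$ is tight for every bounded sequence $(f_N)$. So it suffices to find test functions that depend on $N$. These can be prescribed freely on any finite set.

For fixed $N$ we work with the eigenvalues and spectral measures of $W_N$. Suppose that all entries other than $W_{ii}$ lie in a field $\mathbb K\subset\R$, and that $W_{ii}$ is transcendental over $\mathbb K$. By the Schur complement formula,
\[
\big((z-W_N)^{-1}\big)_{ii}=\frac1{q(z)-W_{ii}},\qquad q\in\mathbb K(z),\qquad q(z)\sim z\ \text{ as }z\to\infty .
\]
So the atoms of $\mu_i$ solve $q(\lambda)=W_{ii}$, have mass $1/q'(\lambda)$, and are transcendental over $\mathbb K$. An eigenvalue that is multiple, or is not an atom of $\mu_i$, is an eigenvalue of $W_N^{(i)}$ and hence algebraic over $\mathbb K$.

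(i) Let $\tau_1,\tau_2,\ldots\in(0,1)$ be algebraically independent, and let $W_{ii}$ take each of the values $\pm\tau_j$ with probability $2^{-j-1}$. Take $N=2^j$ and $\mathbb K=\mathbb Q(\tau_1,\dots,\tau_{j-1})$. Consider two events. On the first, all diagonal entries lie in $\mathbb K$. On the second, one of them is $\pm\tau_j$ and the others lie in $\mathbb K$. Each event consists of finitely many matrices and has probability tending to $e^{-2}$.

On the first event all eigenvalues are algebraic over $\mathbb K$. On the second, by \eqref{deloc}, at least $cN^{1-\epsilon}$ of them are transcendental, outside a set of probability $o(1)$. Choose a continuous $f_N$ with values in $[0,1]$ that equals $1$ at the rescaled transcendental eigenvalues and $0$ at the rescaled algebraic ones. If $X_N'$ is an independent copy of $X_N$, then $\sqrt N(\tr f_N(X_N)-\tr f_N(X_N'))$ is not tight.

Hence the same is true for some fixed $f\in C_b(\R)$, and $\sqrt N(\tr f(X_N)-c_N)$ is not tight for any $c_N$. Since $\Upsilon_N(f)_{11}$ is tight by Theorem \ref{thm:clt}, (i) follows.

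(ii) Take $i=1$ and $\mathbb K=\mathbb Q$. Suppose that two realizations of $W_N$, with rational functions $q_1$ and $q_2$, share a transcendental eigenvalue $\lambda$. Then $q_1(\lambda)=\pm q_2(\lambda)$, so $q_1=\pm q_2$, and the behavior at infinity forces $q_1=q_2$. Thus $\mu_1(\{\lambda\})$ is a deterministic function of the eigenvalue $\lambda$, and so is the sign of $\mu_1(\{\lambda\})-\mu_{W_N}(\{\lambda\})$. Interpolating these signs gives a continuous $f_N$ with $|f_N|\le1$ and
\[
\Upsilon_N(f_N)_{11}=\sqrt N\,\|\mu_1-\mu_{W_N}\|_{TV},
\]
where $\|\cdot\|_{TV}$ is the total mass of the absolute value.

The right side tends to infinity in probability. To see this, fix $k$ and choose smooth $\phi_1,\dots,\phi_k$ with disjoint supports in $[-1,1]$, orthogonal to $p_0,p_1,p_2$, and with $|\phi_j|\le1$ and $\|\phi_j\|_{sc}^2\ge c/k$. The right side is at least $\sum_j|\Upsilon_N(\phi_j)_{11}|$. Theorem 1.3 of \cite{ORS} applies to this ensemble. It shows that the $\Upsilon_N(\phi_j)_{11}$ converge to independent centered Gaussians with variances at least $c/k$. The sum of their absolute values exceeds $c\sqrt k$ with probability tending to one as $k\to\infty$. This proves (ii). \qed

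\end{document}
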